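\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, times, enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{defi}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{rmk}[proposition]{Remark}
\newtheorem{ex}[proposition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\rk}{\triangleright}
\newcommand{\ra}{\dashrightarrow}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{\textit{Claim #1.}}}

\begin{document}

\title{Racks and Algebraic Groups behind All Birational Solutions of the Yang-Baxter Equation}
\author{Claude}
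\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structure theory of set-theoretical solutions of the Yang-Baxter equation, through racks, skew braces or Hopf algebras, rests on a non-degeneracy hypothesis which many solutions from integrable systems do not satisfy. We determine the braid group actions of all birational solutions on irreducible complex varieties, with no such hypothesis. We first show that every solution $(X,r)$ has a derived birational rack $Y\subseteq X$, and that the action of the braid group on $X^{n}$ is obtained from its action on $Y^{n}$ by adjoining invariant functions. We then prove that the commutator subgroup of the inner group of any birational rack is a connected algebraic group, and we describe all indecomposable birational racks explicitly. Consequently, for every solution without a spectral parameter, the braid group acts by twisted conjugation on a homogeneous bundle of an algebraic group, up to invariants.
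\end{abstract}

\begin{footnotesize}2020\textit{ Mathematics Subject Classification}: 16T25, 14E07, 20F36, 57K12
\end{footnotesize}

\section{Introduction}\label{SInt}
The Yang-Baxter equation (YBE) was found as the condition which makes a many-body problem exactly solvable \cite{Yang}, and its solutions have since become a principal source of actions of the braid groups $B_{n}$. For a map $r:X\times X\rightarrow X\times X$, the equation reads
\begin{equation}\label{EYBE}
r_{1}r_{2}r_{1}=r_{2}r_{1}r_{2},
\end{equation}
where $r_{i}$ applies $r$ to the factors $i$ and $i+1$ of $X^{n}$. We write $r(x,y)=(\sigma_{x}(y),\gamma_{y}(x))$. Drinfeld asked for a description of such solutions \cite{Drinfeld}, and when the maps $\sigma_{x}$ and $\gamma_{y}$ are invertible there is now a rich theory. Such a solution has a universal skew brace \cite{LYZ,GV}, which Ghobadi has recovered from a co-quasitriangular Hopf algebra in complete lattices \cite{Ghobadi}. It also has a \emph{derived rack}, a solution of the much simpler form $(a,b)\mapsto (b,b\rk a)$ which defines the same braid group actions \cite{Soloviev,LYZ,LV}. For a skew brace this rack is conjugation in the second group structure, the one which \cite{Ghobadi} explains by transmutation.

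The solutions which arise from geometric crystals and integrable systems are of a different kind: $X$ is an algebraic variety and $r$ is a birational map \cite{Etingof,Veselov,ABS}. Etingof raised the problem of deciding how much of the theory for sets survives in this setting \cite{Etingof}. There are two obstacles.
\begin{enumerate}[(A)]
\item Natural birational solutions, such as the Adler-Yamilov map, are \emph{degenerate} \cite{AY,KP}. Non-degeneracy is the dualizability on which the reconstruction in \cite{Ghobadi} depends, and without inverses of the maps $\sigma_{x}$ the formula for the derived rack has no meaning.
\item A birational solution may be undefined on the whole diagonal of $X\times X$, and the groups which it generates are often infinite-dimensional. Thus neither the theory for sets nor the theory of algebraic groups applies directly.
\end{enumerate}

We overcome both obstacles, as far as the braid group actions are concerned. Our main result, Theorem \ref{TMain}, says that for \emph{every} birational solution $(X,r)$ there are a birational rack $Y\subseteq X$ and a rational map $\pi:X\ra Y$ such that, for all $n$, the map
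\begin{equation}\label{EJ}
J_{n}:X^{n}\ra Y^{n},\qquad (x_{1},\ldots,x_{n})\longmapsto \big(\pi(x_{1}),\ \pi\sigma_{x_{1}}(x_{2}),\ \ldots,\ \pi\sigma_{x_{1}}\cdots\sigma_{x_{n-1}}(x_{n})\big)
\end{equation}
is dominant and $B_{n}$-equivariant, and forgets nothing except $B_{n}$-invariant functions. The rack is found on the half-infinite chain $X\times X\times\cdots$, whose function field splits into conserved quantities and one rack coordinate for each site, Theorem \ref{TChain}. The maps $\sigma_{x}$ fail to be birational precisely when such conserved quantities exist, Corollary \ref{CDeg}.

We then determine the structure of birational racks. Although the group generated by the translations $a\rk -$ can be infinite-dimensional, its commutator subgroup is always a connected algebraic group $G$, Theorem \ref{TComm}. If the rack is indecomposable, then it is a homogeneous bundle $G\times^{G^{\theta}}Z$, for an automorphism $\theta$ of $G$, with operation
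\[ [g,z]\rk[g',z']=[g\,\theta(g^{-1}g'),\phi(z')], \]
where $\phi$ is a single equivariant birational map of the fibre, Theorem \ref{TIndec}. Up to invariants, this formula therefore gives the braid group actions of all birational solutions without a spectral parameter, Corollary \ref{CFinal}. We do not classify solutions up to isomorphism. As Example \ref{EWild} shows, such a classification would have to accommodate arbitrary families of birational maps.

For $\pi=\id$, the map \eqref{EJ} is the \emph{guitar map} of \cite{ESS,Soloviev,LYZ}. Lebed and Vendramin showed that it is bijective exactly for left non-degenerate solutions \cite{LV}, and Etingof used it for non-degenerate involutive birational solutions \cite{Etingof}. Recent work on degenerate solutions treats retracts \cite{JP} and solutions whose maps $\sigma_{x}$ have generalised inverses \cite{MSW}, while solutions on affine groups are constructed from skew braces in \cite{MZL}. The closest predecessor of Section \ref{SRack} is the theorem of Takahashi \cite{Takahashi} that the transvection group of a normal quandle variety with an open orbit is algebraic. There the operation is regular, whereas we assume neither regularity nor an open orbit. The formula for $\rk$ above has its origin in the work of Loos \cite{Loos} and Joyce \cite{Joyce}. Lastly, our starting point, Lemma \ref{LInd}, is a field-theoretic counterpart of the braided de Finetti theorem of Gohm and K\"ostler \cite{GK}.

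Appendix \ref{App} contains the criterion by which we recognise algebraic groups of birational maps.

\section{Preliminaries}\label{SPre}
We assume familiarity with function fields, valuations and algebraic groups. No knowledge of Hopf algebras or skew braces is needed for the proofs.

\textbf{Notation.} Varieties are irreducible and defined over $\C$, unless we say otherwise. A \emph{general} point is one outside a proper closed subset, and a \emph{very general} point is one outside a countable union of such subsets. For subfields $P,Q$ of a common field, $PQ$ or $P\cdot Q$ denotes their compositum. An algebraic closure of $P$ is denoted by $\ov{P}$.

\subsection{Birational Solutions and Racks}\label{SSol}
A \emph{birational solution} is a variety $X$ with a birational map $r:X\times X\ra X\times X$ satisfying \eqref{EYBE}. The maps $r_{1},\ldots,r_{n-1}$ define a birational action of $B_{n}$ on $X^{n}$. The expression $\sigma_{x_{1}}\cdots\sigma_{x_{n-1}}(x_{n})$ is the first component of $r_{1}\cdots r_{n-1}$, and hence is a dominant rational map $X^{n}\ra X$. The solution is \emph{left non-degenerate} if $(x,y)\mapsto(x,\sigma_{x}(y))$ is birational.

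\begin{defi}\label{DRack}
A \emph{birational rack} is a variety $Y$ with a rational map $\rk:Y\times Y\ra Y$ such that $r_{\rk}(a,b)=(b,b\rk a)$ is a birational solution. It is \emph{indecomposable} if every rational function satisfying $f(a\rk b)=f(b)$ is constant.
\end{defi}
For $r_{\rk}$, equation \eqref{EYBE} is the identity $a\rk(b\rk c)=(a\rk b)\rk(a\rk c)$. The same definition applies to geometrically integral varieties over any field.

\subsection{Field Extensions}\label{SFields}
All our fields have characteristic zero. We will use the following standard facts.
\begin{enumerate}[(F1)]
\item Let $P$ and $Q$ be linearly disjoint over $k$. If $k\subseteq Q_{1}\subseteq Q_{2}\subseteq Q$, then $PQ_{1}$ and $Q_{2}$ are linearly disjoint over $Q_{1}$. Hence $PQ_{2}/PQ_{1}$ has the same transcendence degree as $Q_{2}/Q_{1}$, and the same degree when either is finite. In particular, $PQ_{1}=PQ_{2}$ forces $Q_{1}=Q_{2}$. If a group $B$ acts on $PQ$, fixing $P$ pointwise and preserving $Q$, then $(PQ)^{B}=P\cdot Q^{B}$.
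\item Consider an algebraic extension of henselian valued fields, with residue characteristic zero and equal value groups. It is unramified, so that intermediate fields are determined by their residue fields [Chapter 5 \cite{EP}].
\item Let $k\subseteq k'$ be algebraically closed and let $V$ be a smooth variety over $k$. Every finite \'etale cover of $V_{k'}$ is the base change of a finite \'etale cover of $V$ [Expos\'e XIII, Proposition 4.6 \cite{SGA}].
\end{enumerate}
For the last assertion of (F1), one writes rational functions in lowest terms when $P/k$ is purely transcendental, and then expands in a basis of the remaining algebraic extension.

\subsection{Families of Birational Maps}\label{SFam}
A \emph{family} $f=(f_{t})_{t\in T}$ in $\Bir(Y)$ is given by an isomorphism $(t,y)\mapsto(t,f_{t}(y))$ between two open subsets of $T\times Y$, both of which project onto the variety $T$ \cite{Demazure}. The inverse of a family is a family, and so is the product $(h_{u}f_{t})_{(u,t)}$ of two families. The condition $f_{t}=\id$ is closed in $t$.

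When $T$ is smooth and $v$ is a tangent vector at $t$, the \emph{logarithmic derivative} $Df(v)$ is the rational vector field on $Y$ whose value at $f_{t}(y)$ is the derivative of $t\mapsto f_{t}(y)$ along $v$. The chain rule gives
\begin{equation}\label{ELog}
D(hf)=Dh+h_{*}Df,\qquad D(f^{-1})=-f^{-1}_{*}Df.
\end{equation}

We need two theorems of Weil \cite{Weil}. First, let $V$ be a variety with an associative rational product for which $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ab,b)$ are birational. Then $V$, with this product, is birational to a connected algebraic group. Secondly, a rational action of a connected algebraic group $G$ on $Y$ becomes regular on a suitable model of $Y$. If the action is faithful, we call $G$ an \emph{algebraic subgroup} of $\Bir(Y)$. By Rosenlicht's theorem \cite{Rosenlicht}, there is then a rational quotient $Y\ra Y/G$ which separates general orbits.

Finally, a map of varieties with constructible graph is a morphism on a dense open subset. Similarly, a constructible equivalence relation on a variety is, on a dense open subset, the relation of having the same image under a rational map [Section 3.2 \cite{Marker}].

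\section{Braid Group Actions on Fields}\label{SAct}
In this section, we attach a chain of fixed fields to a birational solution and prove the two lemmas which control it. The first gives independence, and the second gives rigidity of algebraic extensions.

\subsection{Independence}\label{SInd}
Let $M$ be a field with automorphisms $t_{1},t_{2},\ldots$ which satisfy the braid relations, and assume that every element of $M$ is fixed by all but finitely many of them. For $n\geq 0$, let $M_{n}$ be the subfield fixed by all $t_{j}$ with $j>n$. It is stable under $t_{j}$ for $j\neq n$. For $a\in M_{1}$, put $a^{(n)}=t_{n-1}\cdots t_{1}(a)$. The braid relations give
\begin{equation}\label{EMove}
t_{j}a^{(n)}=a^{(n)}\quad (j\neq n-1,n),\qquad t_{1}\cdots t_{N}\,a^{(n)}=a^{(n+1)}\quad (N\geq n).
\end{equation}
Indeed, for $j\leq n-2$ we have $t_{j}t_{n-1}\cdots t_{1}=t_{n-1}\cdots t_{1}t_{j+1}$, the case $j>n$ is clear, and the second formula follows from the first.

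\begin{lemma}\label{LInd}
Each $M_{n}$ is algebraically closed in $M$. Moreover, $M_{n}$ and $t_{n}\cdots t_{1}M_{1}$ are linearly disjoint over $M_{0}$.
\end{lemma}
\begin{proof}
An element which is algebraic over $M_{n}$ has a finite orbit under the group generated by the $t_{j}$ with $j>n$. Some generator fixes this orbit pointwise. The generators are conjugate in this group, so all of them do.

Let $a\in M_{1}^{k}$ be a vector whose entries are linearly independent over $M_{0}$, and let $W_{n}\subseteq M^{k}$ be the $M$-span of the vectors $a^{(i)}$ with $i>n$. Automorphisms preserve the rank of a matrix, so the second formula of \eqref{EMove} gives $\dim W_{n}=\dim W_{n+1}$. Hence all $W_{n}$ are equal to one space $W$. Since $W=W_{j+1}$ is spanned by vectors fixed by $t_{j}$, it is stable under every $t_{j}$, and its reduced echelon basis has entries in $M_{0}$. If $W\neq M^{k}$, then a non-zero linear form with coefficients in $M_{0}$ would vanish on $a$. Thus $W=M^{k}$.

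Now suppose that a linear form with coefficients in $M_{n}$ vanishes on $a^{(n+1)}$. Applying $t_{n+1},t_{n+2},\ldots$ in turn, we see that it vanishes on $W_{n}=M^{k}$, so it is zero.
\end{proof}

\subsection{The Fixed Fields of a Solution}\label{SFix}
Fix a birational solution $(X,r)$. Let $x_{i}$, for $i\in\Z$, be independent generic points of $X$, and let $K$ be the field generated over $\C$ by their coordinates. For $I\subseteq\Z$, let $K_{I}$ be the subfield generated by the $x_{i}$ with $i\in I$. Disjoint sets $I$ give fields which are linearly disjoint over $\C$. Define automorphisms $s_{j}$ of $K$ by
\[ (s_{j}x_{j},s_{j}x_{j+1})=r(x_{j},x_{j+1}),\qquad s_{j}x_{i}=x_{i}\quad(i\neq j,j+1). \]
They satisfy the braid relations.

\textbf{Notation.} For $n\in\Z$, let $F_{n}$ be the subfield of $K$ fixed by all $s_{j}$ with $j>n$, and let $A_{n}=F_{n}\cap K_{>n}$. For $n\geq 1$, put
\[ Y_{n}=s_{n-1}\cdots s_{1}F_{1},\qquad y_{n}=s_{n-1}\cdots s_{1}(x_{1})=\sigma_{x_{1}}\cdots\sigma_{x_{n-1}}(x_{n}). \]

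By (F1) we have
\begin{equation}\label{ESplit}
F_{n}=K_{\leq n}A_{n},\qquad F_{n}\cap K_{\geq m}=K_{[m,n]}A_{n}\quad(m\leq n).
\end{equation}
The shift $x_{i}\mapsto x_{i+1}$ is an automorphism of $K$ which conjugates $s_{j}$ to $s_{j+1}$ and sends $F_{n}$ to $F_{n+1}$, so any statement about these fields can be shifted. By Lemma \ref{LInd} and its shifts, $F_{n}$ is algebraically closed in $K$, the fields $F_{n}$ and $Y_{n+1}$ are linearly disjoint over $F_{0}$, and the fields $F_{n}$ and $s_{n}F_{n}$ are linearly disjoint over $F_{n-1}$. Since $Y_{n}\subseteq F_{n}$, the fields $Y_{1},Y_{2},\ldots$ are linearly disjoint over $F_{0}$.

\begin{lemma}\label{LAlg}
The transcendence degree $d$ of $F_{1}/F_{0}$ is at most $\dim X$. For every $n\geq 1$, the field $F_{n}$ is algebraic over $Y_{1}\cdots Y_{n}$, and $F_{0}$ is algebraic over $F_{-n}K_{\leq 0}$.
\end{lemma}
\begin{proof}
Let $a_{1},\ldots,a_{k}\in F_{1}$ be algebraically independent over $F_{0}$. For large $n$ they lie in $K_{\leq n}$, which is stable under $s_{1},\ldots,s_{n-1}$. Hence $F_{0}K_{\leq n}=F_{0}(x_{1},\ldots,x_{n})$ contains the $nk$ elements $a_{i}^{(j)}$ with $j\leq n$, and these are algebraically independent over $F_{0}$. This gives $nk\leq n\dim X$, so $d\leq\dim X$.

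By shifting, $F_{n}/F_{0}$ has transcendence degree $nd$, and so does $Y_{1}\cdots Y_{n}/F_{0}$. Taking $k=d$ above, we also see that $F_{n}$ is algebraic over $F_{0}K_{\leq n}$ for large $n$. After a shift, this is the last assertion for large $n$, and it implies the assertion for smaller $n$.
\end{proof}

\subsection{Rigidity}\label{SRig}
Lemma \ref{LAlg} describes the fields $F_{n}$ only up to algebraic extensions, which could a priori be infinite. To remove them we use the following principle: in characteristic zero, two nearby finite equivalence relations which lie in a common finite equivalence relation are equal. Here ``nearby'' will be expressed by a valuation.

\begin{lemma}\label{LRig}
Let $\C\subseteq N\subseteq K_{>0}$ be a field and let $\Omega=K_{\leq 0}N$. Let $E$ be generated over $K_{\leq 0}$ by a subset of $N(x_{0})$. If $\Omega$ is algebraic over $E\cap s_{-1}E$, then $s_{-1}E=E$.
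\end{lemma}
\begin{proof}
Put $M=K_{\leq 0}$ and $g=s_{-1}$, so that $g$ preserves $M$ and fixes $N$. Apply Lemma \ref{LInd} to $M$ with $t_{j}=s_{-j}$. We obtain subfields $M_{0}\subseteq M_{1}$ such that $M_{1}$ contains $\C(x_{0})$, the field $M_{0}$ is fixed by $g$, and $M_{1}$ and $gM_{1}$ are linearly disjoint over $M_{0}$. By assumption, $E=ME^{\circ}$ for a field $M_{1}\subseteq E^{\circ}\subseteq M_{1}N$.

By linear disjointness, $a\,g(b)\mapsto ab$ defines a homomorphism from the ring generated by $M_{1}$ and $gM_{1}$ onto $M_{1}$. Chevalley's extension theorem gives a valuation $v$ of $M$, trivial on $M_{1}$ and $gM_{1}$, for which $b$ and $g(b)$ have the same residue whenever $b\in M_{1}$. Let $\kappa$ be its residue field. We extend $v$ to $\Omega$ by
\[ v\Big(\sum m_{i}n_{i}\Big)=\min v(m_{i}), \]
where $m_{i}\in M$ and the $n_{i}\in N$ are linearly independent over $\C$. This is a valuation because $\kappa\otimes_{\C}N$ is a domain. Its value group is that of $M$, and its residue field is the fraction field of $\kappa\otimes_{\C}N$. We write $\rho$ for residues and residue fields. The valuation is trivial on $M_{1}N$ and $g(M_{1}N)$, and $\rho(gz)=\rho(z)$ for $z\in M_{1}N$. Note also that $\kappa$ and $\rho(M_{1}N)$ are linearly disjoint over $\rho(M_{1})$.

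\claim{1} $\rho(E)=\kappa\cdot\rho(E^{\circ})=\rho(gE)$.

If $e_{i}\in E^{\circ}$ are linearly independent over $M_{1}$, then their residues are linearly independent over $\kappa$. Hence $v(\sum m_{i}e_{i})=\min v(m_{i})$ for $m_{i}\in M$. Every element of $E$ is a quotient of two such sums, which gives the first equality. The same argument for $gE=M\cdot gE^{\circ}$ gives the second.

\claim{2} Any subfield of $\Omega$ which strictly contains $E$ has a strictly larger residue field, and likewise for $gE$.

Since $\Omega/E$ is algebraic, so is $M_{1}N/E^{\circ}$, by (F1). Choose a basis $\{z_{j}\}$ of the latter extension with $z_{0}=1$. It spans $\Omega$ over $E$, and by (F1) and Claim 1 the residues $\rho(z_{j})$ are linearly independent over $\rho(E)$. Let $z=\sum e_{j}z_{j}$ lie outside $E$, where $e_{j}\in E$, and let $e$ have the least value among the $e_{j}$ with $j\neq 0$. Then the residue of $(z-e_{0})/e$ lies outside $\rho(E)$. The argument for $gE$ is identical.

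\medskip
Now form the henselisations of $E\cap gE$, $E$ and $gE$ inside a henselisation $\Omega^{h}$. The extension $\Omega^{h}/(E\cap gE)^{h}$ is algebraic, and both fields have the value group of $M$. By (F2) and Claim 1, $E^{h}=(gE)^{h}$. Henselisation does not change the residue field, so Claim 2 gives $E=\Omega\cap E^{h}=\Omega\cap(gE)^{h}=gE$.
\end{proof}

\section{The Derived Rack of a Birational Solution}\label{SDer}
In this section, we compute the fields $F_{n}$ exactly and read off the rack. We first work over the field of invariants, and then specialise to $\C$.

\subsection{The Half-Infinite Chain}\label{SChain}
\begin{lemma}\label{LKey}
For every $n\geq 1$, we have $F_{n}=F_{0}(y_{1},\ldots,y_{n})$.
\end{lemma}
\begin{proof}
Put $E_{n}=F_{n}\cdot s_{n}F_{n}\subseteq F_{n+1}$. By Lemma \ref{LAlg} and shifting, $F_{n+1}/E_{n}$ is algebraic, of a degree $e$ which does not depend on $n$. Most of the work lies in showing that $e=1$.

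\claim{1} We have $Y_{2}\subseteq F_{1}(x_{2})$, the extension $F_{1}/F_{0}$ is finitely generated, and $e$ is finite.

We apply Lemma \ref{LRig} with $N=A_{0}$, so that $\Omega=F_{0}$, and with $E=F_{-1}(x_{0})=K_{\leq 0}A_{-1}$. By \eqref{ESplit}, $A_{-1}\subseteq A_{0}(x_{0})$. The field $F_{-2}K_{\leq 0}$ lies in $E$ and is stable under $s_{-1}$, and $F_{0}$ is algebraic over it by Lemma \ref{LAlg}. Hence $s_{-1}F_{-1}\subseteq F_{-1}(x_{0})$, which after a shift is the first assertion. It follows that $F_{1}Y_{2}$ is finitely generated over $F_{1}$. By (F1), $Y_{2}$ is finitely generated over $F_{0}$, and therefore so is $F_{1}$. Then $F_{2}/F_{0}$ is finitely generated as well, so $e$ is finite.

\claim{2} $[F_{3}:F_{2}Y_{3}]=[E_{3}:F_{3}Y_{4}]=e^{2}$.

The fields $F_{2}$ and $s_{2}F_{2}$ are linearly disjoint over $F_{1}$, so
\[ [E_{2}:F_{2}Y_{3}]=[s_{2}F_{2}:F_{1}Y_{3}]=[F_{2}:F_{1}Y_{2}]=e. \]
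As $[F_{3}:E_{2}]=e$, the first degree is $e^{2}$. In the same way, $[E_{3}:F_{3}Y_{4}]=[s_{3}F_{3}:F_{2}Y_{4}]=[F_{3}:F_{2}Y_{3}]$.

\claim{3} The field $E_{3}$ is stable under $s_{1}$ and $s_{2}$.

For $s_{1}$ this holds because $s_{1}$ preserves $F_{3}$ and commutes with $s_{3}$. For $s_{2}$ it suffices, by shifting, to prove that $s_{-1}E_{0}=E_{0}$. We apply Lemma \ref{LRig} with $N=A_{1}(x_{1})$, so that $\Omega=F_{1}$. The field $E_{0}$ is generated over $K_{\leq 0}$ by $A_{0}$ and $s_{0}(A_{0}(x_{0}))$, both of which lie in $F_{1}\cap K_{\geq 0}=N(x_{0})$. It contains $F_{0}\cdot s_{0}s_{-1}F_{-1}$, which is stable under $s_{-1}$ by \eqref{EMove}. Finally, $F_{1}$ is finite over this last field, by a shift of Claim 2.

\medskip
Since $F_{2}$ is algebraically closed in $K$, the ring $\ov{F}_{2}\otimes_{F_{2}}K$ is a field, and we now work inside it. Let $C$ be the algebraic closure of $Y_{3}$ in $\ov{F}_{2}F_{3}$.

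\claim{4} $\ov{F}_{2}C=\ov{F}_{2}F_{3}$.

By Claim 1 there is a smooth affine variety $V$ over $F_{0}$ with function field $F_{1}$. It is geometrically integral, because $F_{0}$ is algebraically closed in $F_{1}$. Through $s_{2}s_{1}$ and $s_{3}s_{2}s_{1}$, we identify $F_{2}Y_{3}$ with the function field of $V_{F_{2}}$ and $F_{3}Y_{4}$ with that of $V_{F_{3}}$. Let $\Delta\subset V_{F_{2}}$ be the branch locus of the normalisation of $V_{F_{2}}$ in $F_{3}$.

The fields $F_{3}$ and $s_{3}F_{3}$ are linearly disjoint over $F_{2}$. Hence the base change of this cover to $F_{3}$ is the normalisation of $V_{F_{3}}$ in $E_{3}$, and its branch locus is $\Delta_{F_{3}}$. The automorphisms $s_{1},s_{2}$ preserve $F_{3}$ and $E_{3}$, and fix $Y_{4}$ pointwise. Acting on coefficients, they therefore preserve $\Delta_{F_{3}}$, and so they fix its smallest field of definition over $F_{0}$ pointwise. That field also lies in $F_{2}$, so it equals $F_{0}$.

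We may thus shrink $V$ and assume that the cover is \'etale. By (F3), its base change to $\ov{F}_{2}$ comes from a cover of $V_{\ov{F}_{0}}$. The function field of the latter cover is algebraic over $Y_{3}$ and generates $\ov{F}_{2}F_{3}$ over $\ov{F}_{2}$, as required.

\claim{5} $e=1$.

The group $\mathcal{G}=\mathrm{Gal}(\ov{F}_{2}/F_{2})$ acts on $\ov{F}_{2}K$ with fixed field $K$, and it preserves $C$. Since $s_{3}$ fixes $F_{2}$, it extends to an $\ov{F}_{2}$-linear automorphism which commutes with $\mathcal{G}$. Put $D=C\cdot s_{3}C$. An element of $\mathcal{G}$ which is trivial on $C$ is trivial on $s_{3}C$, and hence on $D$. By Galois theory for $D/D^{\mathcal{G}}$, we get $D=C\cdot D^{\mathcal{G}}$.

The field $D^{\mathcal{G}}$ lies in $K$ and is algebraic over $Y_{3}Y_{4}$. By \eqref{EMove}, the automorphism $(s_{1}s_{2}s_{3})^{2}$ sends $Y_{1}Y_{2}$ to $Y_{3}Y_{4}$. It therefore sends $F_{2}$ to the algebraic closure $F'$ of $Y_{3}Y_{4}$ in $K$, and $[F':Y_{3}Y_{4}]=e$. Using Claim 4, we find
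\[ s_{3}F_{3}\subseteq\ov{F}_{2}\cdot s_{3}C\subseteq\ov{F}_{2}\,C\,D^{\mathcal{G}}\subseteq\ov{F}_{2}F_{3}F'. \]
Extending scalars from $F_{2}$ to $\ov{F}_{2}$ preserves degrees, so Claim 2 gives
\[ e^{2}=[\ov{F}_{2}E_{3}:\ov{F}_{2}F_{3}Y_{4}]\leq[\ov{F}_{2}F_{3}F':\ov{F}_{2}F_{3}Y_{4}]\leq[F':Y_{3}Y_{4}]=e. \]

\medskip
By Claims 1 and 5, $F_{2}=F_{1}Y_{2}\subseteq F_{1}(x_{2})$. After a shift this says that $F_{1}=F_{0}(x_{1})$, so $Y_{n}=F_{0}(y_{n})$. If $F_{n}=Y_{1}\cdots Y_{n}$, then $F_{n+1}=F_{n}\cdot s_{n}F_{n}=Y_{1}\cdots Y_{n+1}$ by \eqref{EMove}, and the lemma follows by induction.
\end{proof}

We write $A=A_{0}$. This is the field of rational functions in $x_{1},x_{2},\ldots$ which are invariant under all braids. Let $\Yy\subseteq X_{A}$ be the smallest closed subvariety defined over $A$ which contains the point $x_{1}$.

\begin{thm}\label{TChain}
For any birational solution $(X,r)$, the variety $\Yy$ is geometrically integral, the points $y_{1},y_{2},\ldots$ are independent generic points of $\Yy$ over $A$, and
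\[ \C(x_{1},x_{2},\ldots)=A(y_{1},y_{2},\ldots). \]
There is a unique birational rack structure on $\Yy$ such that $s_{i}$ sends $(y_{i},y_{i+1})$ to $(y_{i+1},y_{i+1}\rk y_{i})$ and fixes the other $y_{j}$, for all $i\geq 1$.
\end{thm}
\begin{proof}
The field $A$ is algebraically closed in $K_{>0}$ by Lemma \ref{LInd}, so $\Yy$ is geometrically integral. Each $y_{n}$ is the image of $x_{1}$ under an $A$-linear automorphism, and these points are independent by the same lemma. Cancelling $K_{\leq 0}$ in Lemma \ref{LKey}, by means of \eqref{ESplit} and (F1), we obtain
\begin{equation}\label{EHalf}
F_{n}\cap K_{>0}=A(y_{1},\ldots,y_{n}).
\end{equation}
The union of these fields is $K_{>0}$.

By \eqref{EHalf}, $s_{1}$ is an automorphism of $A(y_{1},y_{2})$. It sends $y_{1}$ to $y_{2}$, so it defines a birational map $(a,b)\mapsto(b,b\rk a)$ of $\Yy\times\Yy$. For $N>i$, the automorphism $s_{1}\cdots s_{N}$ conjugates $s_{i}$ to $s_{i+1}$ and sends $(y_{i},y_{i+1})$ to $(y_{i+1},y_{i+2})$. Together with \eqref{EMove}, this gives the formula for every $s_{i}$. The relation $s_{1}s_{2}s_{1}=s_{2}s_{1}s_{2}$ on $A(y_{1},y_{2},y_{3})$ is then equation \eqref{EYBE} for $r_{\rk}$.
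\end{proof}

\begin{corollary}\label{CDeg}
A birational solution is left non-degenerate if and only if $A=\C$. Otherwise $\dim\Yy<\dim X$, and $A$ has infinite transcendence degree.
\end{corollary}
\begin{proof}
Choose $m$ such that $\Yy$ is defined over $K_{[1,m]}$. If $r$ is left non-degenerate, then the point $y_{m+1}\in\Yy$ is generic in $X$ over $K_{[1,m]}$, so $\dim\Yy=\dim X$. If $\dim\Yy=\dim X$, then $A(x_{1},\ldots,x_{n})$, which contains $y_{1},\ldots,y_{n}$, has transcendence degree $n\dim X$ over $A$. Hence $A\cap K_{[1,n]}=\C$ for all $n$, and $A=\C$. If $A=\C$, then \eqref{EHalf} shows that $x_{2}$ is a rational function of $(y_{1},y_{2})$, which is left non-degeneracy. Finally, \eqref{EHalf} shows that $A$ has transcendence degree at least $n(\dim X-\dim\Yy)$ for every $n$.
\end{proof}

\subsection{Finitely Many Strands}\label{SFin}
\begin{thm}\label{TMain}
Let $(X,r)$ be any birational solution. There exist a closed subvariety $Y\subseteq X$, a birational rack structure on $Y$ and a dominant rational map $\pi:X\ra Y$ such that, for every $n$,
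\begin{enumerate}[(I)]
\item the map $J_{n}:X^{n}\ra Y^{n}$ of \eqref{EJ} is dominant and $B_{n}$-equivariant;
\item the field $\C(X^{n})$ is generated by $J_{n}^{*}\C(Y^{n})$ and the field of invariants $\C(X^{n})^{B_{n}}$.
\end{enumerate}
One can take $\pi=\sigma_{p_{1}}\cdots\sigma_{p_{m}}$, for any large $m$ and very general $p\in X^{m}$.
\end{thm}
\begin{proof}
The variety $\Yy$ and its operation are defined over a finitely generated subfield of $A$. Choose $m$ such that this subfield lies in $P=K_{[1,m]}$, and let $\Yy_{P}$ be the resulting rack over $P$. The point $y_{m+1}=\sigma_{x_{1}}\cdots\sigma_{x_{m}}(x_{m+1})$ defines a rational map $\pi:X_{P}\ra\Yy_{P}$. Applying $s_{m+j-1}\cdots s_{m+1}$, which fixes $P$, we find
\[ (y_{m+1},\ldots,y_{m+n})=J_{n}(x_{m+1},\ldots,x_{m+n}). \]
By \eqref{EHalf} we have $P\subseteq A(y_{1},\ldots,y_{m})$, so the left side is a generic point of $\Yy_{P}^{n}$ over $P$. Hence $J_{n}$ is dominant over $P$, and it is equivariant by Theorem \ref{TChain}.

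Let $B$ be generated by $s_{m+1},\ldots,s_{m+n-1}$, and let $I$ be its fixed field in $K_{[m+1,m+n]}\cong\C(X^{n})$. The group $B$ fixes $A$ and all $y_{j}$ with $j\notin[m+1,m+n]$. By (F1), its fixed field in $K_{>0}$ is $P\,I\,K_{>m+n}$. Theorem \ref{TChain} therefore gives
\[ K_{>0}=P\,I\,K_{>m+n}(y_{m+1},\ldots,y_{m+n}). \]
Cancelling $K_{>m+n}$, we get $K_{[1,m+n]}=P\,I(y_{m+1},\ldots,y_{m+n})$. The field $I$ is finitely generated over $\C$, so it corresponds to a rational map $\iota_{n}$ on $X^{n}$. We have shown that $(J_{n},\iota_{n})$ is birational onto its image over $P$.

Now $P$ is the function field of $X^{m}$. Geometric integrality, dominance, birationality and identities between rational maps each pass from the generic point of $X^{m}$ to a dense open subset. We have countably many such conditions, so all of them hold at a very general $p\in X^{m}$.
\end{proof}

We call $Y$ a \emph{derived rack} of $(X,r)$. By (I) and (II), a braid acts trivially on $X^{n}$ if and only if it acts trivially on $Y^{n}$. Moreover, $J_{n}$ maps the orbit of a very general point bijectively onto an orbit in $Y^{n}$, because the invariants are constant along orbits.

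\begin{ex}\label{EAY}
On $X=\C^{3}$, the Adler-Yamilov map \cite{AY,KP} is the involutive solution
\[ \big((p,q,a),(p',q',b)\big)\longmapsto\left(\Big(p+\frac{(a-b)p'}{1+qp'},\,q,\,b\Big),\Big(p',\,q'-\frac{(a-b)q}{1+qp'},\,a\Big)\right). \]
Here $\sigma_{x}$ forgets $q'$ and is birational in $(p',b)$. The $q$-coordinate of $x_{1}$ lies in $A$, and $Y$ is a plane on which $q$ is constant, with the trivial operation. Thus the half-infinite chain has coordinates consisting of infinitely many conserved quantities and a sequence of points of a plane, which braids simply permute.
\end{ex}

\begin{ex}\label{EWild}
Let $W$ be a birational rack and let $(\phi_{t})_{t\in T}$ be a family of birational automorphisms of this rack. On $X=W\times T$, put
\[ r\big((w,t),(w',t')\big)=\big((\phi_{t}(w'),t),\ (w'\rk\phi_{t}^{-1}(w),t')\big). \]
In the coordinates $t_{i}$ and $\phi_{t_{1}}\cdots\phi_{t_{i-1}}(w_{i})$, the maps $r_{i}$ fix the former and act on the latter through $r_{\rk}$. Hence $r$ is a solution with derived rack $W$, and it is degenerate when $\dim T>0$. If the operation on $W$ is trivial, the family $\phi$ is completely arbitrary.
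\end{ex}

\section{Birational Racks and Algebraic Groups}\label{SRack}
In this section, we describe the racks to which Theorem \ref{TMain} has reduced the problem. Let $Y$ be a birational rack and write $L_{x}=x\rk -$. Over a small enough smooth dense open subset $U\subseteq Y$, which we shrink when necessary, the maps $L_{x}$ form a family in $\Bir(Y)$. For every $x\in U$ and general $y$ we then have
\begin{equation}\label{EConj}
L_{x\rk y}=L_{x}L_{y}L_{x}^{-1}.
\end{equation}
The \emph{inner group} $\Gamma\subseteq\Bir(Y)$ is generated by the $L_{x}$ with $x\in U$. It need not be finite-dimensional, as the rack $(u,a)\rk(v,b)=(v,b+(u-v)^{-1})$ on $\C^{2}$ shows.

\subsection{The Commutator Subgroup}\label{SComm}
For $x\in U$, let $\ft_{x}$ be the space of logarithmic derivatives of the family $L$ at $x$, and let $\ft=\sum_{x}\ft_{x}$. These are spaces of rational vector fields on $Y$.

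\begin{lemma}\label{LPoles}
The space $\ft$ is stable under $\Gamma$. It has a finite-dimensional $\Gamma$-stable subspace $\fg$ such that $\Gamma$ acts trivially on $\ft/\fg$.
\end{lemma}
\begin{proof}
We differentiate \eqref{EConj} at a general pair, using \eqref{ELog}. The derivative in $y$ gives $L_{x*}\ft_{y}=\ft_{x\rk y}$, and the derivative in $x$ gives $(1-(L_{x\rk y})_{*})\ft_{x}\subseteq\ft_{x\rk y}$. Since $(x\rk y,x)$ is again a general pair, we obtain
\begin{equation}\label{EDiff}
(L_{x*}-1)\ft_{y}\subseteq\ft_{x}\cap(\ft_{y}+\ft_{x\rk y}),\qquad\ft_{y}\subseteq\ft_{x}+\ft_{x\rk y}
\end{equation}
for general $(x,y)$.

We compare the poles of these vector fields on a smooth projective model of $Y$. Trivialise the tangent bundle of $U$, so that $\ft_{x}$ is spanned by the restrictions to $\{x\}\times Y$ of finitely many rational sections of the pull-back of $T_{Y}$ to $U\times Y$. Write their common polar divisor as $U\times D_{0}+W$, where no component of $W$ has the form $U\times D$. Let $\Delta(x)$ be the set of irreducible components of the fibre $W_{x}$. After shrinking $U$, the following hold for all $x\in U$:
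\begin{enumerate}[(A)]
\item the cardinality of $\Delta(x)$ does not depend on $x$;
\item $\Delta(x)$ is exactly the set of prime divisors outside $D_{0}$ along which some element of $\ft_{x}$ has a pole;
\item along the components of $D_{0}$, the poles of the elements of $\ft_{x}$ are bounded by $D_{0}$.
\end{enumerate}
By the choice of $W$, a given prime divisor lies in $\Delta(x)$ only for $x$ in a proper closed subset. Hence the pairs which satisfy $x\rk y\in U$, \eqref{EDiff} and $\Delta(x)\cap\Delta(y)=\emptyset$ are dense in $U\times U$.

For such a pair, the second inclusion in \eqref{EDiff} gives $\Delta(y)\subseteq\Delta(x\rk y)$, and these sets are equal by (A). The first inclusion then shows that the elements of $(L_{x*}-1)\ft_{y}$ have no poles outside $D_{0}$. By (C), they lie in the finite-dimensional space $H^{0}(Y,T_{Y}(D_{0}))$. Let $\fg\subseteq\ft$ be their span, taken over all these pairs.

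For a vector field depending algebraically on parameters, membership of a fixed finite-dimensional space is a closed condition, since linear independence is detected by evaluation at finitely many points. Hence $(L_{x*}-1)\ft\subseteq\fg$ for all $x\in U$. In particular $L_{x*}$ maps $\fg$ into itself, and therefore onto itself. It follows that $L_{x*}$ is bijective on $\ft$ and trivial on $\ft/\fg$.
\end{proof}

\begin{thm}\label{TComm}
For any birational rack $Y$, the commutator subgroup $G=[\Gamma,\Gamma]$ is a connected algebraic subgroup of $\Bir(Y)$. The quotient $Y/G$ is a birational rack whose translations commute.
\end{thm}
\begin{proof}
For $\gamma\in\Gamma$, consider the family $\gamma L_{x}L_{y}L_{x}^{-1}L_{y}^{-1}\gamma^{-1}$ over $U\times U$. It contains the identity, at $x=y$. By Lemma \ref{LPoles} and \eqref{ELog}, logarithmic derivatives of words in the $L_{x}^{\pm 1}$ are additive modulo $\fg$. Hence these families, their inverses and their products have logarithmic derivatives in $\fg$. The members of all these products are precisely the elements of $[\Gamma,\Gamma]$, so the first assertion follows from Lemma \ref{LApp}.

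By \eqref{EConj}, every $\gamma\in\Gamma$ satisfies $L_{\gamma(y)}=\gamma L_{y}\gamma^{-1}$ for general $y$. Pass to a model of $Y$ on which $G$ acts regularly, and shrink $U$ accordingly. Since equality of birational maps is a closed condition, we have
\begin{equation}\label{EEquiv}
L_{gy}=gL_{y}g^{-1}\qquad\text{whenever $g\in G$ and $y,gy\in U$.}
\end{equation}
Each $L_{y}$ normalises $G$, so it acts on $Y/G$, and by \eqref{EEquiv} this action depends only on the orbit of $y$. The resulting translations commute because $\Gamma/G$ is abelian.
\end{proof}

On $Y/G$ we have $L_{x\rk y}=L_{y}$. A pure braid with linking numbers $k_{ij}$ therefore acts on $(Y/G)^{n}$ by $a_{j}\mapsto\prod_{i\neq j}L_{a_{i}}^{k_{ij}}(a_{j})$. In particular, the commutator subgroup of the pure braid group moves each coordinate of $Y^{n}$ inside its orbit under one algebraic group $G$, which does not depend on $n$.

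\subsection{Indecomposable Racks}\label{SIndec}
\begin{ex}\label{EBundle}
Let $G$ be a connected algebraic group with an automorphism $\theta$, and let $H=G^{\theta}$ be the subgroup of fixed points. Let $Z$ be a possibly reducible $H$-variety such that the bundle $G\times^{H}Z$ is a variety, and let $\phi$ be a birational map of $Z$ which commutes with $H$. Put
\begin{equation}\label{EFormula}
[g,z]\rk[g',z']=[g\,\theta(g^{-1}g'),\phi(z')].
\end{equation}
If $s$ denotes the birational map $[g,z]\mapsto[\theta(g),\phi(z)]$, then $L_{[g,z]}=gsg^{-1}$. This assignment is equivariant under $G$ and under $s$, so \eqref{EConj} holds and we obtain a birational rack. We denote it by $R(G,\theta,Z,\phi)$. When $Z$ is a point, it is the conjugacy class of $\theta$ in $G\rtimes\langle\theta\rangle$. When $G$ is trivial, it gives the solution $(a,b)\mapsto(b,\phi(a))$.
\end{ex}

\begin{thm}\label{TIndec}
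Every indecomposable birational rack is birationally isomorphic to a rack $R(G,\theta,Z,\phi)$.
\end{thm}
\begin{proof}
Let $G$ be as in Theorem \ref{TComm}, acting regularly on $Y$. By Section \ref{SFam} and indecomposability, a constructible equivalence relation on $U$ which relates $x\rk y$ to $y$, for general $(x,y)$, has a class containing a dense open set. We use this twice.

First, relate $x$ to $y$ when $L_{x}\in GL_{y}$. By \eqref{EConj} we have $L_{x\rk y}\in GL_{y}$, so for general $(x,y)$ there is $g\in G$ with $L_{x}=gL_{y}$. Then $L_{x\rk y}=gL_{y}g^{-1}$. Hence the same argument applies to the relation that $L_{x}$ and $L_{y}$ are conjugate under $G$. After shrinking $U$, all $L_{x}$ with $x\in U$ are conjugate under $G$ to a single element $s\in\Gamma$.

The automorphism $\theta(g)=sgs^{-1}$ of $G$ has closed graph, so it is algebraic, and the centraliser of $s$ in $G$ is $H=G^{\theta}$. Define $\ell(y)=gH$ when $L_{y}=gsg^{-1}$. This map has constructible graph, so it is a rational map $Y\ra G/H$, and it is equivariant by \eqref{EEquiv}. Its domain of definition is stable under $G$. Replacing $Y$ by this domain, we obtain $Y=G\times^{H}Z$, where $Z$ is the fibre of $\ell$ over the base point.

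We have $s\circ g=\theta(g)\circ s$ for $g\in G$. Hence the domains of definition of $s$ and $s^{-1}$ are stable under $G$, and they meet $Z$ in dense open subsets. From $L_{s(y)}=sL_{y}s^{-1}$ we get $\ell(s(y))=\theta(\ell(y))$. Thus $s$ restricts to a birational map $\phi$ of $Z$, which commutes with $H$. Finally, for general $gz,g'z'\in Y$ with $z,z'\in Z$,
\[ (gz)\rk(g'z')=gsg^{-1}g'(z')=g\,\theta(g^{-1}g')\,\phi(z'), \]
which is \eqref{EFormula}.
\end{proof}

By a \emph{spectral parameter} of $(X,r)$, we mean a rational function $u$ on $X$ such that $(x,y)\mapsto u(x)$ is invariant under $r^{2}$ but not under $r$. The third coordinate in Example \ref{EAY} is one.

\begin{corollary}\label{CFinal}
Let $(X,r)$ be a birational solution without a spectral parameter. Then there is a rack $R=R(G,\theta,Z,\phi)$ with $\dim R\leq\dim X$ which has the following property. For every $n$, there is a dominant $B_{n}$-equivariant map $X^{n}\ra R^{n}$, and $\C(X^{n})$ is generated by $\C(R^{n})$ and the $B_{n}$-invariant functions.
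\end{corollary}
\begin{proof}
Let $Y$ and $\pi$ be as in Theorem \ref{TMain}. Suppose that a non-constant function on $Y$ satisfies $f(a\rk b)=f(b)$. Then $(a,b)\mapsto f(a)$ is invariant under $r_{\rk}^{2}$ but not under $r_{\rk}$. Since $J_{2}$ is dominant and equivariant, $f\circ\pi$ is a spectral parameter of $(X,r)$, contrary to our assumption. Hence $Y$ is indecomposable, and Theorem \ref{TIndec} applies.
\end{proof}

\begin{rmk}\label{RSet}
The points of $R(G,\theta,Z,\phi)$ at which all powers of $s$ are local isomorphisms form a subset which is stable under $G$ and $s$, and which contains every very general point. On this subset, \eqref{EFormula} is defined everywhere and gives a non-degenerate set-theoretical solution. Thus, in the situation of Corollary \ref{CFinal}, the very general braid orbits are those of a solution to which the Hopf algebra and the skew brace of \cite{Ghobadi} are attached, even when $(X,r)$ itself is degenerate.
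\end{rmk}

\appendix
\section{Appendix: A Criterion for Algebraicity}\label{App}
In this section, we deduce the criterion used in Theorem \ref{TComm} from Weil's theorem. Results of this type go back to Ramanujam \cite{Ramanujam} for automorphism groups, and a general theory of families of birational maps is developed in \cite{RUS}.

\begin{lemma}\label{LApp}
Let $\mathcal{S}$ be a non-empty collection of families in $\Bir(Y)$ with smooth bases, closed under products and inverses. Assume that each of them contains the identity, and that all their logarithmic derivatives lie in one finite-dimensional space $\fg$. Then the members of these families form a connected algebraic subgroup of $\Bir(Y)$.
\end{lemma}
\begin{proof}
We may take $Y$ projective. Let $f=(f_{t})_{t\in T}$ lie in $\mathcal{S}$. On a dense open subset $T^{\circ}\subseteq T$, sending $t$ to the closure of the graph of $f_{t}$ defines a morphism $q$ to the Hilbert scheme of $Y\times Y$. Let $\delta(f)$ be the dimension of its image. If $Df(v)=0$, then the first-order deformation $dq(v)$ of the graph vanishes at the generic point, and hence vanishes, as the graph is integral. By generic smoothness, $\delta(f)\leq\dim\fg$. Choose $f$ such that $\delta=\delta(f)$ is maximal. Shrink $T^{\circ}$ so that $V=q(T^{\circ})$ is a variety and all fibres of $q$ have dimension $\dim T-\delta$.

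\claim{1} Let $(h_{u})_{u\in S}$ lie in $\mathcal{S}$, and let $u_{0}\in S$ be any point. For general $(u,t)$, there is $t'\in T^{\circ}$ with $h_{u}f_{t}=h_{u_{0}}f_{t'}$.

Put $W=S\times T$, and let $R\subseteq W\times W$ be the closed set of pairs at which the product family $hf$ takes equal values. Since $\delta(hf)\leq\delta$, the fibre of $R$ over a general $w\in W$ has dimension at least $\dim W-\delta$ at the point $(w,w)$. By upper semicontinuity of the fibre dimension, this holds for every $w$. Hence the part of $R$ which lies over $\{u_{0}\}\times T^{\circ}$ has dimension at least $\dim T+\dim W-\delta$. The non-empty fibres of its other projection to $W$ are fibres of $q$, of dimension $\dim T-\delta$. This projection is therefore dominant, which proves the claim.

\medskip
Choosing $u_{0}$ with $h_{u_{0}}=\id$, we see that a general product $h_{u}f_{t}$ belongs to $V$. For $h=f$, this says that composition defines an associative rational product on $V$. The maps $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ab,b)$ are injective where defined, and hence birational. By Weil's theorem, $V$ is birational to a connected algebraic group $G$ which acts rationally on $Y$. After shrinking $T^{\circ}$ again, we may regard $V$ as an open subset of $G$.

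The homomorphism $G\rightarrow\Bir(Y)$ is injective on $V$, so it is injective. Every element of $G$ is a product of two members of $f$. Conversely, for an arbitrary $u_{0}$, Claim 1 gives $h_{u_{0}}=(h_{u}f_{t})f_{t'}^{-1}\in G$.
\end{proof}

\end{document}
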